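\documentclass[leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Kato}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Dispersive Estimates without Fourier Restriction]
{Dispersive Estimates for Measure-Valued Potentials in $\R^3$
without Fourier Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of Goldberg's dispersive estimate for
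$-\Delta+V$ in $\R^3$, where $V$ is a compactly supported signed measure of
dimension $d>3/2$ or a Kato-norm limit of such measures. Fourier restriction
theory is replaced by the fact that the length of a long polygonal path with
vertices drawn from $|V|$ has an absolutely continuous distribution.
\end{abstract}

\maketitle

\section{Introduction}

The free propagator $e^{it\Delta}$ maps $L^1(\R^3)$ to $L^\infty(\R^3)$ with
norm $(4\pi|t|)^{-3/2}$. Goldberg~\cite{Go12} showed that this rate of decay
survives, once bound states are removed, when the Laplacian is perturbed by a
potential concentrated on a surface or on a sufficiently large fractal set.
His proof depends on a deep Fourier restriction theorem. The purpose of this
paper is to prove the same result with textbook tools only.

We use the terminology of~\cite{Go12}. A signed measure $V$ on $\R^3$ is
\emph{$d$-dimensional} if $|V|(B(x,r))\le Cr^d$ for every ball $B(x,r)$. Its
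\emph{global Kato norm} is
\begin{equation*}
\|V\|_\Kato=\sup_{x\in\R^3}\int_{\R^3}\frac{|V|(dy)}{|x-y|}.
\end{equation*}
Potentials are real and locally finite, but may have infinite total mass. The
operator $H=-\Delta+V$ is defined through its quadratic form. It has a
\emph{resonance at zero} if $\psi+(-\Delta)^{-1}V\psi=0$ has a solution
$\psi\notin L^2$ with $\la x\ra^{-s}\psi\in L^2$ for all $s>\frac12$. We write
$P_{ac}$ for the projection onto its absolutely continuous subspace.

\begin{theorem}[Goldberg] \label{thm:main}
Fix $d>\frac32$. Let $V$ be a compactly supported $d$-dimensional signed
measure on $\R^3$, or more generally a limit of such measures in the global
Kato norm. Assume that $H=-\Delta+V$ has no eigenvalue in $[0,\infty)$ and no
resonance at zero. Then
\begin{equation} \label{eq:dispersive}
\|e^{-itH}P_{ac}f\|_\infty\les|t|^{-3/2}\|f\|_1
\quad\text{for all } f\in L^1(\R^3) \text{ and } t\ne0.
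\end{equation}
\end{theorem}

\begin{remark}
The proof shows that $H$ has no singular continuous spectrum, so $P_{ac}$ is
also the projection onto the whole continuous subspace.
\end{remark}

For potentials that are functions, \eqref{eq:dispersive} goes back to
Journ\'e--Soffer--Sogge~\cite{JoSoSo91}. Rodnianski--Schlag~\cite{RoSc04}
treated small potentials by summing the Born series in the global Kato norm,
and Beceanu--Goldberg~\cite{BeGo12} removed the smallness condition by means of
an operator-valued Wiener theorem. When $V$ is singular, the main difficulty
lies at high energy. It is overcome in~\cite{Go12} by showing that the free
resolvent decays on $L^2(|V|)$. That bound comes from Erdo\u{g}an's restriction
estimate for fractal measures~\cite{Er05}, and thus from Tao's bilinear
restriction theorem~\cite{Ta03}. Erdo\u{g}an--Goldberg--Green~\cite{ErGoGr21}
later derived the resolvent bound from the theorem of Du--Zhang~\cite{DuZh19}
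instead. We know of no earlier proof of Theorem~\ref{thm:main} that avoids
restriction theory.

We keep the strategy of~\cite{BeGo12,Go12}, which is to invert a perturbation
of the identity in a Wiener algebra, but we prove no high-energy resolvent
bound. Each term of the Born series is an integral over polygonal paths, and
its phase is the length of the path. For Wiener's argument it is enough that,
for paths with sufficiently many edges, this length has an absolutely
continuous distribution. That property is local and qualitative, so a null set
of degenerate paths can be discarded without any estimate. On the remaining
paths the mixed Hessian of the length, taken between the odd and the even
vertices, has full rank, although for a single edge it only has rank two.
Integration by parts then gives absolute continuity whenever $d>\frac32$
(Theorem~\ref{thm:paths}).

The integration by parts is H\"ormander's $L^2$ argument~\cite{Ho73}, and
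deducing absolute continuity from a rank condition is a familiar step in
projection theory; see Peres--Schlag~\cite{PeSc00}. Dividing the points of a
configuration into two groups is the method of
Greenleaf--Iosevich--Taylor~\cite{GrIoTa22}, whose threshold for long sums of
dot products also tends to half the ambient dimension. Lengths of chains in
fractal sets are studied in~\cite{BoIoOu23} above larger thresholds. The number
$\frac32$ is also the threshold in $\R^3$ for Falconer's distance conjecture,
of which proofs have recently appeared~\cite{Op26,BuIoYa26}. No result from
these papers is used here.

Two smaller changes shorten the rest of the argument. We work in an algebra of
measures, which removes the regularization and the tracking of constants in
Wiener's theorem needed in~\cite{Go12}. We also treat Kato-norm limits from the
start, so they need no separate discussion. The only outside facts we use are
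standard ones, chiefly the KLMN theorem, Fredholm theory, Stone's formula,
Plancherel's theorem and Sobolev embedding.

Section~\ref{sec:selfadjoint} collects the properties of $V$ that we need and
constructs $H$. Section~\ref{sec:dispersive} reduces Theorem~\ref{thm:main} to
an inversion problem, and solves that problem at finite and then at high
energies.

\section{Self-Adjointness} \label{sec:selfadjoint}

Throughout, $\|V-V_j\|_\Kato\to0$, where each $V_j$ is compactly supported and
$d$-dimensional, and $\mu=|V|$. The norm $\|m\|$ of a measure is its total
variation. Let $\B$ be the space of bounded Borel functions on $\R^3$ with the
supremum norm, and $C_0$ the subspace of continuous functions vanishing at
infinity. For $\im z\ge0$ and $u\in\B$ put
\begin{equation*}
G_z(x)=\frac{e^{iz|x|}}{4\pi|x|},\qquad T(z)u=G_z*(uV).
\end{equation*}
Thus $G_z$ is the convolution kernel of the free resolvent
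$(-\Delta-z^2)^{-1}$, and $|G_z|\le G_0$.

\begin{proposition} \label{prop:Kato}
The measure $\mu$ has the following properties.
\begin{enumerate}
\item[(a)] The map $(z,x)\mapsto G_z(x-\cdot)$ is continuous from
$\{\im z\ge0\}\times\R^3$ to $L^1(\mu)$. It tends to zero as $|x|\to\infty$,
uniformly in $z$.
\item[(b)] $\omega(\kappa):=\sup_x (G_{i\kappa}*\mu)(x)\to0$ as
$\kappa\to\infty$.
\item[(c)] $\sup_x\int\min(\delta,|x-y|^{-1})\,\mu(dy)\to0$ as $\delta\to0$.
\item[(d)] $\mu$ is absolutely continuous with respect to a finite positive
$d$-dimensional measure $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $V$ is compactly supported and $d$-dimensional. Summing over
dyadic shells gives $\int_{|x-y|<r}|x-y|^{-1}\mu(dy)\les r^{d-1}$. So if we
replace $|x-y|$ by $\max(|x-y|,r)$ in the denominator of $G_z(x-y)$, the error
in $L^1(\mu)$ is $O(r^{d-1})$, uniformly in $z$ and $x$. The modified kernel
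satisfies (a) by dominated convergence, and hence so does $G_z$. Part (b)
follows from $\omega(\kappa)\les r^{d-1}+r^{-1}e^{-\kappa r}\|\mu\|$, and the
integral in (c) is at most $\delta\|\mu\|$.

In general $\mu\le|V_j|+|V-V_j|$, and the last measure contributes at most
$\|V-V_j\|_\Kato$ to each integral in question. Therefore (a)--(c) pass to the
limit. For (d), take $\nu=\sum_jc_j|V_j|$ with $c_j>0$ decreasing rapidly
enough. If $\nu(E)=0$, then $\int_E|y|^{-1}\mu(dy)\le\|V-V_j\|_\Kato$ for every
$j$, so $\mu(E)=0$.
\end{proof}

By (a) and the Arzel\`a--Ascoli theorem, $T(z)$ is a compact operator on $\B$
with range in $C_0$. It is norm-continuous in $z$, and analytic for $\im z>0$
by Morera's theorem. Part (a) also shows that the functions $G_0(x-\cdot)$ form
a precompact subset of $L^1(\mu)$. Dominated convergence is uniform over such a
set, so
\begin{equation} \label{eq:DCT}
0\le h_n\le C,\quad h_n\to0\ \ \mu\text{-a.e.}
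\quad\Longrightarrow\quad \sup_x\,\big(G_0*(h_n\mu)\big)(x)\to0.
\end{equation}

To define $H$, recall that $(-\Delta+\kappa^2)^{-1/2}$ is convolution with an
even kernel $J\ge0$ satisfying $J*J=G_{i\kappa}$. For $h\ge0$, Schur's test
gives
\begin{equation*}
\|J*(h\mu)\|_2^2=\iint G_{i\kappa}(x-y)h(x)h(y)\,\mu(dx)\mu(dy)
\le\omega(\kappa)\|h\|_{L^2(\mu)}^2.
\end{equation*}
By duality, every $\vp\in C_c^\infty(\R^3)$ satisfies
\begin{equation} \label{eq:form}
\int|\vp|^2\,d\mu\le
\omega(\kappa)\big(\|\nabla\vp\|_2^2+\kappa^2\|\vp\|_2^2\big).
\end{equation}
Thus restriction extends to a bounded trace map $H^1(\R^3)\to L^2(\mu)$. The
trace of a continuous function in $H^1$ is given by its pointwise values, as
one sees by cutting off and mollifying. Since $\omega(\kappa)<1$ for large
$\kappa$, the KLMN theorem~\cite[Theorem~X.17]{ReSi2} provides a unique
self-adjoint operator $H$ with form domain $H^1$ and quadratic form
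$\|\nabla\vp\|_2^2+\int|\vp|^2\,dV$. The next lemma connects $H$ with $T(z)$.

\begin{lemma} \label{lem:solutions}
Let $\im z\ge0$ and $f\in C_c^\infty(\R^3)$, and suppose that $u\in\B$ solves
$(I+T(z))u=G_z*f$. Then $m=f\,dx-uV$ is a finite measure and $u=G_z*m$. If
$u\in L^2(\R^3)$, as is always the case when $\im z>0$, then $u$ belongs to the
domain of $H$ and $(H-z^2)u=f$.
\end{lemma}

\begin{proof}
Let $\mu'$ be the restriction of $\mu$ to the exterior of a large ball.
By~\eqref{eq:DCT} we can arrange that $G_0*\mu'\le\frac12$. Then
$\int(G_0*\sigma)\,d\mu'\le\frac12\|\sigma\|$ for every positive measure
$\sigma$. Consequently the operator $Pv=G_0*(v\mu')$ has norm at most $\frac12$
on both $\B$ and $L^1(\mu')$, and
\begin{equation*}
w=G_0*\big(|f|\,dx+|u|(\mu-\mu')\big)
\end{equation*}
belongs to $L^1(\mu')$. Iterating the inequality $|u|\le w+P|u|$ gives
$|u|\le\sum_{n\ge0}P^nw\in L^1(\mu')$. So $u\in L^1(\mu)$ and $m$ is finite.
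The equation for $u$ says that $u=G_z*m$, and this lies in $L^2$ when $\im z>0$
because $G_z$ does.

Now suppose $u\in L^2$. In the sense of distributions,
$(-\Delta-z^2)u=f-uV$. Being bounded and $\mu$-integrable, $u$ lies in
$L^2(\mu)$, so $uV\in H^{-1}$ by~\eqref{eq:form}. It follows that $u\in H^1$.
Since $u$ is continuous, the same equation, tested against $H^1$, is the form
version of $(H-z^2)u=f$.
\end{proof}

\section{The Dispersive Estimate} \label{sec:dispersive}

Let $\W$ be the set of families of operators $A(\lambda)$ on $\B$,
$\lambda\in\R$, of the form
\begin{equation*}
A(\lambda)u(x)=\int_{\R\times\R^3}e^{i\lambda\rho}u(y)\,A_x(d\rho,dy),
\qquad \|A\|_\W:=\sup_x\|A_x\|<\infty.
\end{equation*}
Here the $A_x$ are complex measures, and $x\mapsto A_x(E)$ is Borel for each
Borel set $E$. These measures are determined by the action of the operators
$A(\lambda)$ on $C_0$. The product $A(\lambda)B(\lambda)$ is represented by the
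image of $A_x(d\rho,dy)B_y(d\rho',dy')$ under the map
$(\rho,y,\rho',y')\mapsto(\rho+\rho',y')$. Hence $\W$ is a Banach algebra with
unit $I$.

The family $T(\lambda)$ belongs to $\W$, with $T_x$ the image of
$G_0(x-y)V(dy)$ under $y\mapsto(|x-y|,y)$. So does every scalar function
$\phi(\lambda)=\int e^{i\lambda\rho}\check\phi(\rho)\,d\rho$ with
$\check\phi\in L^1(\R)$. Multiplication by $\phi$ convolves each $A_x$ with
$\check\phi$ in the variable $\rho$. We fix $\eta\in C_c^\infty(\R)$, equal to
$1$ on $[-1,1]$ and supported in $[-2,2]$, and put
$\eta_L(\lambda)=\eta(\lambda/L)$.

As in~\cite{BeGo12,Go12}, the dispersive estimate reduces to an inversion
problem.

\begin{theorem} \label{thm:inverse}
Under the hypotheses of Theorem~\ref{thm:main}, $I+T$ has an inverse $S$ in
$\W$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:inverse}]
Let $D$ be the set of $z$, $\im z\ge0$, for which $I+T(z)$ is not invertible.
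It is closed, and by Theorem~\ref{thm:inverse} it does not meet $\R$. An
analytic family of compact operators over a connected domain has $-1$ as an
eigenvalue either everywhere or on a discrete
set~\cite[Theorem~VII.1.9]{Ka76}. Since $\|T(i\kappa)\|\le\omega(\kappa)<1$ for
large $\kappa$, the set $D$ is countable.

Write $\la f,g\ra=\int fg\,dx$. For $f,g\in C_c^\infty(\R^3)$ and $z\notin D$
put
\begin{equation*}
R(z)=R_{f,g}(z)=\big\la(I+T(z))^{-1}(G_z*f),\,g\big\ra.
\end{equation*}
This function is continuous, and bounded on $\R$. By
Lemma~\ref{lem:solutions} it equals $\la(H-z^2)^{-1}f,g\ra$ when
$z^2\notin\R$. Stone's formula now identifies the spectral measure of the pair
$f,g$. On $(-\infty,0]$ it is carried by the countable set
$\{0\}\cup\{z^2:z\in D\}$, because elsewhere the resolvent has no jump. On
$(0,\infty)$ it is absolutely continuous, with density
$(R(\lambda)-R(-\lambda))/(2\pi i)$ at the point $\lambda^2$, $\lambda>0$. So
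$H$ has no singular continuous spectrum, $P_{ac}$ is the spectral projection
onto $(0,\infty)$, and
\begin{equation} \label{eq:Stone}
\la e^{-\tau H}P_{ac}f,g\ra
=\frac1{\pi i}\int_\R e^{-\tau\lambda^2}\lambda R(\lambda)\,d\lambda,
\qquad\re\tau>0.
\end{equation}

We next differentiate $R$ on the real line. Given $\lambda,\lambda'\in\R$, set
\begin{align*}
u&=S(\lambda)(G_\lambda*f), & m&=f\,dx-uV,\\
u'&=S(\lambda')(G_{\lambda'}*g), & m'&=g\,dx-u'V.
\end{align*}
By Lemma~\ref{lem:solutions}, $m$ and $m'$ are finite, $u=G_\lambda*m$ and
$u'=G_{\lambda'}*m'$. The integrals below converge absolutely because $G_0*\mu$
and $G_0*|m|$ are bounded. The terms $\int uu'\,dV$ cancel in
$\int u\,dm'-\int u'\,dm$, so
\begin{equation} \label{eq:difference}
R_{f,g}(\lambda)-R_{g,f}(\lambda')
=\iint(G_\lambda-G_{\lambda'})(y-y')\,m(dy)\,m'(dy').
\end{equation}
Taking $\lambda=\lambda'$ shows that $R_{g,f}=R_{f,g}=R$ on $\R$. Moreover, for
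$v\in\B$,
\begin{equation*}
\int(I+T(\lambda))v\,dm=\int v\,dm+\int uv\,dV=\la f,v\ra.
\end{equation*}
Replacing $v$ by $S(\lambda)v$, we find that
\begin{equation*}
m(dy)=\int_\R e^{i\lambda\rho}M_f(d\rho,dy),
\qquad\text{where } M_f=\int f(x)S_x\,dx.
\end{equation*}
The measure $m'$ is expressed in the same way through $\lambda'$ and $M_g$.
Insert these formulas in~\eqref{eq:difference}, divide by $\lambda-\lambda'$,
and let $\lambda'\to\lambda$. The difference quotients of $G_\lambda(y-y')$ are
bounded by $1/(4\pi)$, so dominated convergence gives
\begin{equation*}
R'(\lambda)=\frac i{4\pi}\int_\R e^{i\lambda s}M(ds).
\end{equation*}
Here $M$ is the image of $M_f(d\rho,dy)M_g(d\rho',dy')$ under
$s=\rho+|y-y'|+\rho'$. In particular $\|M\|\le\|S\|_\W^2\|f\|_1\|g\|_1$.

Integrating by parts in~\eqref{eq:Stone} and evaluating the Gaussian integral,
we obtain
\begin{equation*}
\la e^{-\tau H}P_{ac}f,g\ra
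=\frac1{2\pi i\tau}\int_\R e^{-\tau\lambda^2}R'(\lambda)\,d\lambda
=(4\pi\tau)^{-3/2}\int_\R e^{-s^2/(4\tau)}M(ds).
\end{equation*}
The last integral is at most $\|M\|$ in absolute value. Letting $\tau\to it$
and using the density of $C_c^\infty$ in $L^1$ proves~\eqref{eq:dispersive},
with constant $(4\pi)^{-3/2}\|S\|_\W^2$.
\end{proof}

It remains to prove Theorem~\ref{thm:inverse}. The spectral assumptions enter
only through the next lemma. Its proof is Agmon's argument~\cite{Ag75}, and the
$L^2$ bound at the end is a version for measures
of~\cite[Proposition~4.1]{GoSc04}.

\begin{lemma} \label{lem:pointwise}
For each $\lambda\in\R$ the operator $I+T(\lambda)$ is invertible on $\B$.
\end{lemma}

\begin{proof}
Since $T(\lambda)$ is compact, it suffices to prove injectivity. Suppose
$(I+T(\lambda))u=0$. Then $u$ is continuous, and by Lemma~\ref{lem:solutions}
the measure $m=-uV$ is finite and $u=G_\lambda*m$. We show that $u\in L^2$. The
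same lemma then gives $Hu=\lambda^2u$, which forces $u=0$.

Let $\lambda=0$. For $s>\frac12$ the functions $\la x\ra^{-s}G_0(x-y)$ are
bounded in $L^2(dx)$ uniformly in $y$, so $\la x\ra^{-s}u\in L^2$. As there is
no resonance at zero, $u\in L^2$.

Let $\lambda\ne0$, and abbreviate $r=|x-y|$. The number
$\int u\,d\bar m=-\int|u|^2\,dV$ is real. Substituting $u=G_\lambda*m$ and
taking imaginary parts gives
\begin{equation} \label{eq:flux}
\iint\frac{\sin\lambda r}{r}\,m(dy)\,\bar m(dx)=0.
\end{equation}
For $z=\lambda+i\eps$, $\eps>0$, the resolvent identity reads
$G_z*\overline{G_z}=(\im G_z)/(2\lambda\eps)$. Subtracting a multiple
of~\eqref{eq:flux}, we get
\begin{equation*}
\|G_z*m\|_2^2=\frac1{8\pi\lambda}\iint
\frac{e^{-\eps r}-1}{\eps r}\,\sin(\lambda r)\,m(dy)\,\bar m(dx)
\le\frac{\|m\|^2}{8\pi|\lambda|}.
\end{equation*}
As $\eps\to0$, the function $G_z*m=-T(z)u$ converges uniformly to $u$. By
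Fatou's lemma, $u\in L^2$.
\end{proof}

We turn to high energies. For $X=(x_0,\dots,x_k)\in(\R^3)^{k+1}$ and
$Y=(y_1,\dots,y_k)\in(\R^3)^k$, let
\begin{equation*}
\ell(X,Y)=\sum_{j=1}^k\big(|x_{j-1}-y_j|+|y_j-x_j|\big)
\end{equation*}
be the length of the path $x_0,y_1,x_1,\dots,y_k,x_k$. Because $d>\frac32$, we
can fix an integer $k\ge2$ with
\begin{equation} \label{eq:k}
(2k+1)d>3k+4.
\end{equation}
The following theorem takes the place of restriction theory. In it, $\nu^k$
denotes the $k$-fold product measure.

\begin{theorem} \label{thm:paths}
Let $\nu$ be a finite positive $d$-dimensional measure on $\R^3$, and let
$k\ge2$ satisfy~\eqref{eq:k}. Then for $\nu^{k+1}$-almost every $X$, the image
of $\nu^k$ under $Y\mapsto\ell(X,Y)$ is absolutely continuous with respect to
Lebesgue measure.
\end{theorem}

\begin{proof}
For $b\ne0$ let $\Pi_b$ be the orthogonal projection of $\R^3$ onto $b^\perp$.
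Call a path \emph{generic} if every three consecutive edge vectors $a,b,c$
satisfy
\begin{equation} \label{eq:generic}
b\ne0\quad\text{and}\quad(\Pi_ba)\cdot c\ne0.
\end{equation}
In particular, the edges of a generic path are nonzero and adjacent edges are
not parallel.

\smallskip
\emph{Step 1: $\nu^{2k+1}$-almost every path is generic.}
Lines are $\nu$-null because $d>1$, so distinct planes overlap in null sets.
Call a plane \emph{heavy} if it has positive measure. Since $\nu$ is finite,
there are at most countably many heavy planes. Hence almost every point $q$
lies on at most one of them.

Consider four consecutive vertices $p,q,q',p'$, and fix such a point $q$ and
any $q'\ne q$. For $p$ off the line $qq'$, condition~\eqref{eq:generic} fails
exactly when $p'$ lies in the plane through $q$ and $q'$ that is perpendicular
to the plane $pqq'$. This is a null set of $p'$, unless it is the heavy plane
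through $q$. In that case $p$ lies in the plane through $q$ and $q'$
perpendicular to the heavy one, and this is a null set of $p$. The claim
follows from Fubini's theorem.

\smallskip
\emph{Step 2: at a generic path, the derivative of $Y\mapsto\nabla_X\ell(X,Y)$
is injective.}
The edges, in order, are $a_1,b_1,\dots,a_k,b_k$, where $a_j=y_j-x_{j-1}$ and
$b_j=x_j-y_j$. We have $\nabla_{x_j}\ell=b_j/|b_j|-a_{j+1}/|a_{j+1}|$, with the
first term omitted for $j=0$ and the second for $j=k$. With the same
convention, a vector $(v_1,\dots,v_k)$ in the kernel of the derivative
satisfies
\begin{equation} \label{eq:kernel}
\frac{\Pi_{b_j}v_j}{|b_j|}+\frac{\Pi_{a_{j+1}}v_{j+1}}{|a_{j+1}|}=0,
\qquad 0\le j\le k.
\end{equation}
Suppose $j$ is the least index with $v_j\ne0$. Equation $j-1$
of~\eqref{eq:kernel} says that $v_j$ is a multiple of $a_j$. If $j<k$, the
inner product of equation $j$ with $a_{j+1}$ gives
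$(\Pi_{b_j}a_j)\cdot a_{j+1}=0$. If $j=k$, equation $k$ says that $a_k$ is
parallel to $b_k$. Neither is possible for a generic path.

It follows that each generic path is the center of a product of open balls
$U\times U'$ on which $\ell$ is smooth, with bounded derivatives, and
\begin{equation} \label{eq:transversal}
|\nabla_X\ell(X,Y)-\nabla_X\ell(X,Y')|\gtrsim|Y-Y'|,
\qquad X\in U,\quad Y,Y'\in U'.
\end{equation}
Let $\frac12U$ be the concentric ball of half the radius. Countably many of the
sets $\frac12U\times U'$ cover all generic paths. By Step~1, it suffices to fix
one of them and show that the image of $\nu^k|_{U'}$ under $\ell(X,\cdot)$ is
absolutely continuous for $\nu^{k+1}$-almost every $X\in\frac12U$.

\smallskip
\emph{Step 3: integration by parts.}
Choose a real $\chi\in C_c^\infty(U)$ equal to $1$ on $\frac12U$, and put
\begin{equation*}
F_\lambda(X)=\chi(X)\int_{U'}e^{i\lambda\ell(X,Y)}\,\nu^k(dY).
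\end{equation*}
Let $\lambda\ge1$ and let $\gamma$ be a multi-index. Then
$\lambda^{-|\gamma|}\partial^\gamma F_\lambda$ is an integral of the same form,
with $\chi(X)$ replaced by an amplitude depending on $(X,Y,\lambda)$. This
amplitude vanishes for $X$ outside the support of $\chi$, and its
$X$-derivatives are bounded uniformly in $Y$ and $\lambda$. Expand the square
of the $L^2(dX)$ norm as an integral over $X$, $Y$ and $Y'$. As a function of
$X$, the normalized phase $(\ell(X,Y)-\ell(X,Y'))/|Y-Y'|$ has uniformly bounded
derivatives, and its gradient is bounded below by~\eqref{eq:transversal}.
Repeated integration by parts in $X$ therefore gives
\begin{equation} \label{eq:L2}
\lambda^{-2|\gamma|}\int|\partial^\gamma F_\lambda|^2\,dX
\les_\gamma\iint\frac{\nu^k(dY)\,\nu^k(dY')}{(1+\lambda|Y-Y'|)^{kd+1}}
\les\lambda^{-kd}.
\end{equation}
The last step is a sum over dyadic shells, using that $\nu^k$ is finite and
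gives mass $O(r^{kd})$ to balls of radius $r$.

To pass from $dX$ to $\nu^{k+1}$, let $n=3k+3$ and tile $\R^n$ by cubes $Q$ of
side $1/\lambda$. Each has $\nu^{k+1}(Q)\les\lambda^{-(k+1)d}$, and the
rescaled Sobolev embedding gives
\begin{equation*}
\sup_Q|F_\lambda|^2\les\lambda^{n}\sum_{|\gamma|\le n}
\lambda^{-2|\gamma|}\int_Q|\partial^\gamma F_\lambda|^2\,dX.
\end{equation*}
Summing over the cubes and using~\eqref{eq:L2}, we get
\begin{equation} \label{eq:decay}
\int|F_\lambda|^2\,d\nu^{k+1}\les\lambda^{3k+3-(2k+1)d},\qquad\lambda\ge1.
\end{equation}
The exponent is less than $-1$ by~\eqref{eq:k}. Also $F_\lambda$ is uniformly
bounded and $F_{-\lambda}=\overline{F_\lambda}$. Hence
$\lambda\mapsto F_\lambda(X)$ belongs to $L^2(\R)$ for $\nu^{k+1}$-almost every
$X$. When $X\in\frac12U$, this function is the Fourier transform of the image
measure in question. By Plancherel's theorem, that measure has a density.
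\end{proof}

\begin{remark}
In~\eqref{eq:decay} each vertex $y_j$ gains a factor $\lambda^{-d}$ and each
vertex $x_j$ loses a factor $\lambda^{3-d}$. This balance is the only place
where $d>\frac32$ is needed rather than $d>1$. For surface measures, where
$d=2$, one can take $k=3$.
\end{remark}

\begin{corollary} \label{cor:high}
$\|(1-\eta_L)T^{2k+1}\|_\W\to0$ as $L\to\infty$.
\end{corollary}

\begin{proof}
For given $X$, consider the measure
\begin{equation*}
\prod_{j=1}^kG_0(x_{j-1}-y_j)\,G_0(y_j-x_j)\,V(dy_j).
\end{equation*}
Let $w(X)$ be its total variation. Integrating out one vertex at a time gives
\begin{equation} \label{eq:mass}
\int w(X)\,\mu(dx_1)\cdots\mu(dx_k)\le\Big(\frac{\|V\|_\Kato}{4\pi}\Big)^{2k}
\quad\text{for every } x_0.
\end{equation}
When $w(X)<\infty$, let $\sigma_X$ be the image of this measure under
$\ell(X,\cdot)$. Then
\begin{equation*}
T(\lambda)^{2k}u(x_0)=\int\Big(\int_\R e^{i\lambda\rho}\sigma_X(d\rho)\Big)
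u(x_k)\,V(dx_1)\cdots V(dx_k).
\end{equation*}
So the measure representing $(1-\eta_L)T^{2k}$ at $x_0$ has total variation at
most
\begin{equation*}
h_L(x_0)=\int\|\sigma_X-\check\eta_L*\sigma_X\|\,\mu(dx_1)\cdots\mu(dx_k).
\end{equation*}

By Proposition~\ref{prop:Kato}(d) and Theorem~\ref{thm:paths}, $\sigma_X$ has a
density in $L^1(\R)$ for $\mu^{k+1}$-almost every $X$. For such $X$ the
integrand tends to zero, since $\check\eta_L$ is an approximate identity. It is
also at most $(1+\|\check\eta\|_1)w(X)$. By~\eqref{eq:mass} and dominated
convergence, the functions $h_L$ are uniformly bounded and tend to zero
$\mu$-almost everywhere. One more factor of $T$ makes the convergence uniform:
by~\eqref{eq:DCT},
\begin{equation*}
\|T\,(1-\eta_L)T^{2k}\|_\W\le\sup_x\,\big(G_0*(h_L\mu)\big)(x)\to0.
\qedhere
\end{equation*}
\end{proof}

The last step is Wiener's localization argument, in the form used
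in~\cite{BeGo12}.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
By Corollary~\ref{cor:high} we can fix $L$ with
$\|(1-\eta_L)T^{2k+1}\|_\W<1$. Then
\begin{equation*}
S_\infty=\big(I+(1-\eta_L)T^{2k+1}\big)^{-1}\sum_{j=0}^{2k}(-T)^j
\end{equation*}
belongs to $\W$, and $S_\infty(\lambda)=(I+T(\lambda))^{-1}$ for
$|\lambda|\ge2L$.

Next fix $\lambda_0\in\R$. The operator $(I+T(\lambda_0))^{-1}$ exists by
Lemma~\ref{lem:pointwise}, and it preserves $C_0$ because $T(\lambda_0)$ has
range in $C_0$. By the Riesz representation theorem, it acts on $C_0$ by
integration against a bounded, weak-$*$ continuous family of measures. Placed
at $\rho=0$, these measures define an inverse in $\W$ of the constant family
$I+T(\lambda_0)$. Now put
\begin{equation*}
E_\delta(\lambda)=\eta_\delta(\lambda-\lambda_0)
\big(T(\lambda)-T(\lambda_0)\big).
\end{equation*}
For $r\ge0$, the function
$\phi(\lambda)=\eta_\delta(\lambda-\lambda_0)(e^{i\lambda r}-e^{i\lambda_0r})$
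satisfies
\begin{equation*}
\|\check\phi\|_1=\|\check\eta(\cdot-\delta r)-\check\eta\|_1
\les\min(\delta r,1).
\end{equation*}
Taking $r=|x-y|$ and integrating against $G_0(x-y)\mu(dy)$ gives
\begin{equation*}
\|E_\delta\|_\W\les\sup_x\int\min(\delta,|x-y|^{-1})\,\mu(dy).
\end{equation*}
This tends to zero with $\delta$, by Proposition~\ref{prop:Kato}(c). So for
small $\delta$ the element $I+T(\lambda_0)+E_\delta$ is invertible in $\W$, and
its inverse equals $(I+T(\lambda))^{-1}$ on the interval
$|\lambda-\lambda_0|<\delta$.

Cover $[-4L,4L]$ by finitely many such intervals, and call the corresponding
inverses $S_j$. Write $\eta_{2L}=\sum_j\phi_j$, with $\phi_j\in C_c^\infty(\R)$
supported in the $j$th interval. Then
\begin{equation*}
S=(1-\eta_{2L})S_\infty+\sum_j\phi_jS_j
\end{equation*}
belongs to $\W$ and equals $(I+T(\lambda))^{-1}$ for every $\lambda\in\R$. This
proves Theorem~\ref{thm:inverse}, and with it Theorem~\ref{thm:main}.
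\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag75}
S.~Agmon.
Spectral properties of Schr\"odinger operators and scattering theory.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 2:151--218, 1975.

\bibitem{BeGo12}
M.~Beceanu and M.~Goldberg.
Schr\"odinger dispersive estimates for a scaling-critical class of potentials.
\emph{Comm. Math. Phys.}, 314:471--481, 2012. arXiv:1009.5285.

\bibitem{BoIoOu23}
T.~Borges, A.~Iosevich, and Y.~Ou.
A singular variant of the Falconer distance problem.
arXiv:2306.05247, 2023.

\bibitem{BuIoYa26}
W.~Burstein, A.~Iosevich, and A.~Yavicoli.
Falconer's conjecture through descent and chaining.
arXiv:2611.14867, 2026.

\bibitem{DuZh19}
X.~Du and R.~Zhang.
Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher
dimensions.
\emph{Ann. of Math. (2)}, 189:837--861, 2019.

\bibitem{Er05}
M.~B. Erdo\u{g}an.
A bilinear Fourier extension theorem and applications to the distance set
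problem.
\emph{Int. Math. Res. Not.}, 2005(23):1411--1425, 2005.

\bibitem{ErGoGr21}
M.~B. Erdo\u{g}an, M.~Goldberg, and W.~R. Green.
Strichartz estimates for the Schr\"odinger equation with a measure-valued
potential.
\emph{Proc. Amer. Math. Soc. Ser. B}, 8:336--348, 2021.

\bibitem{Go12}
M.~Goldberg.
Dispersive estimates for Schr\"odinger operators with measure-valued potentials
in $\R^3$.
\emph{Indiana Univ. Math. J.}, 61:2123--2141, 2012. arXiv:1108.0948.

\bibitem{GoSc04}
M.~Goldberg and W.~Schlag.
A limiting absorption principle for the three-dimensional Schr\"odinger
equation with $L^p$ potentials.
\emph{Int. Math. Res. Not.}, 2004(75):4049--4071, 2004.

\bibitem{GrIoTa22}
A.~Greenleaf, A.~Iosevich, and K.~Taylor.
On $k$-point configuration sets with nonempty interior.
\emph{Mathematika}, 68:163--190, 2022. arXiv:2005.10796.

\bibitem{Ho73}
L.~H\"ormander.
Oscillatory integrals and multipliers on $FL^p$.
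\emph{Ark. Mat.}, 11:1--11, 1973.

\bibitem{JoSoSo91}
J.-L. Journ\'e, A.~Soffer, and C.~D. Sogge.
Decay estimates for Schr\"odinger operators.
\emph{Comm. Pure Appl. Math.}, 44:573--604, 1991.

\bibitem{Ka76}
T.~Kato.
\emph{Perturbation Theory for Linear Operators}.
Second edition, Springer, 1976.

\bibitem{Op26}
OpenAI.
The Falconer distance conjecture in all dimensions.
Preprint, github.com/openai/math, 2026.

\bibitem{PeSc00}
Y.~Peres and W.~Schlag.
Smoothness of projections, Bernoulli convolutions, and the dimension of
exceptions.
\emph{Duke Math. J.}, 102:193--251, 2000.

\bibitem{ReSi2}
M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics II: Fourier Analysis,
Self-Adjointness}.
Academic Press, 1975.

\bibitem{RoSc04}
I.~Rodnianski and W.~Schlag.
Time decay for solutions of Schr\"odinger equations with rough and
time-dependent potentials.
\emph{Invent. Math.}, 155:451--513, 2004.

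\bibitem{Ta03}
T.~Tao.
A sharp bilinear restriction estimate for paraboloids.
\emph{Geom. Funct. Anal.}, 13:1359--1384, 2003.

\end{thebibliography}

\end{document}
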